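\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{enumitem}
\setlist[enumerate,1]{label=\textup{(\arabic*)}}
\usepackage{mathtools,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Cat}{\mathcal C}
\newcommand{\Sh}{\widehat{\mathcal C}}
\newcommand{\covers}{\mathcal T}
\newcommand{\desc}{\mathcal T_{\mathrm{desc}}}
\newcommand{\Top}{\mathsf{Top}}
\newcommand{\Haus}{\mathsf{Haus}}
\newcommand{\Bib}{\mathfrak{Bib}}
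\newcommand{\Ana}{\mathfrak{Ana}}
\newcommand{\GG}{\mathsf G}
\newcommand{\HH}{\mathsf H}
\newcommand{\KK}{\mathsf K}
\newcommand{\Cech}{\check{\mathsf C}}
\newcommand{\s}{\mathsf s}
\newcommand{\rg}{\mathsf r}
\newcommand{\id}{\mathrm{id}}
\newcommand{\prto}{\twoheadrightarrow}
\newcommand{\defeq}{\mathrel{\vcentcolon=}}
\DeclareMathOperator{\cl}{cl}

\begin{document}
\title[Gluing principal bundles]{Gluing principal bundles and Morita equivalence of groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Meyer and Zhu proved that bibundle functors and anafunctors between groupoids in a category with pretopology form equivalent bicategories, provided the pretopology satisfies two extra assumptions. We replace these by one gluing condition. It is necessary and sufficient, and it may hold when both assumptions fail.

We decide when this condition holds for topological spaces. If being a cover is a local property and double coverings are covers, then it holds if and only if all covers are effective descent maps, if and only if Morita equivalence is transitive. In particular, Morita equivalence is not transitive for the pretopology of biquotient maps. We also show that bibundle actors between groupoids in Fr\'echet manifolds do not always compose. This answers questions of Meyer and Zhu.
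\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A generalised morphism between two groupoids may be described by a bibundle or by an anafunctor. When the source is just a space, a bibundle is a principal bundle and an anafunctor is a \v Cech cocycle. Both notions depend on a choice of covers, that is, on a pretopology. Anafunctors form a bicategory for any subcanonical pretopology (see~\cite{Roberts}). Bibundles are more concrete, but their composite is an orbit space, which may be badly behaved or may not exist at all.

The main theorem of Meyer and Zhu~\cite{MZ} says that bibundle functors form a bicategory equivalent to that of anafunctors if two assumptions hold: being a cover is a local property, and certain actions of \v Cech groupoids are principal. This extends earlier results for particular categories, such as those of Pronk~\cite{Pronk}. Since then, van der Schaaf~\cite{Schaaf} has treated diffeological groupoids, and Waldorf~\cite{Waldorf} has made the theory invariant under equivalences of pretopologies. Waldorf's comparison of bibundles and anafunctors still relies on the assumptions of~\cite{MZ}.

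We find the exact hypothesis for this theorem. The bicategory of bibundle functors exists and is equivalent to that of anafunctors if and only if each cocycle with values in a groupoid comes from a principal bundle. We give a category of manifolds where this is so, although both assumptions of Meyer and Zhu are false. Moreover, the condition may be imposed on one groupoid at a time, and this gives a version of the theorem for every subcanonical pretopology.

Most of our work goes into deciding when the condition holds for topological spaces. Consider a subcanonical pretopology that contains the double coverings. We show that a single cover that is not an effective descent map already destroys the transitivity of Morita equivalence, defined through bibundles. The effective descent maps, which were characterised by Reiterman and Tholen~\cite{RT}, therefore form the largest such pretopology for which the theorem is true. The introduction of~\cite{MZ} asks whether Morita equivalence is an equivalence relation for the pretopology of biquotient maps. The answer is no. The transformation groupoids
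\[
S^2\rtimes\Z/4\qquad\text{and}\qquad S^2\rtimes(\Z/2\times\Z/2),
\]
where both groups act through the antipodal map, are Morita equivalent to the same metrisable groupoid, but not to each other.

Meyer and Zhu also build a bicategory of bibundle actors, under two stronger assumptions. They verify these for Banach manifolds and leave the Fr\'echet and locally convex cases open. We show that both fail there, and that enlarging the class of covers does not help.

\smallskip

Section~\ref{sec:prelim} fixes notation, states the results of~\cite{MZ} that we use, and embeds our category in a category of sheaves.

Section~\ref{sec:gluing} introduces the gluing condition and proves the general result, Theorem~\ref{the:main}. The proof applies the theorem of Meyer and Zhu to sheaves and then asks which bibundles are representable. Passing to torsors in a topos is a classical device; for its use in Morita theory, see Bunge~\cite{Bunge}.

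Section~\ref{sec:top} treats topological spaces. Its main result is Theorem~\ref{the:top}. The positive half of it is a form of the theorem of Reiterman and Tholen. The new part is the converse. The example above is Theorem~\ref{the:sphere}.

Section~\ref{sec:mfd} treats manifolds. Theorem~\ref{the:spin} shows that the gluing condition is strictly weaker than the assumptions in~\cite{MZ}, and Theorem~\ref{the:frechet} deals with Fr\'echet manifolds.

\section{Pretopologies and bibundles}
\label{sec:prelim}

Let \(\Cat\) be a category with coproducts and \(\covers\) a \emph{subcanonical pretopology} on it. Thus \(\covers\) is a class of maps, called \emph{covers} and written~\(\prto\), that contains the isomorphisms and is closed under composition; pull-backs of covers exist and are covers; and each cover is the coequaliser of its kernel pair. Elements are generalised elements, except in Sections \ref{sec:top} and~\ref{sec:mfd}.

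\subsection{Notation}

We follow~\cite{MZ}. The range and source maps \(\rg,\s\colon\GG^1\to\GG^0\) of a groupoid are required to be covers. Objects of~\(\Cat\) are viewed as groupoids with only unit arrows. Left and right actions have anchor maps \(\rg\) and~\(\s\), respectively. A \emph{principal \(\HH\)-bundle} is a right \(\HH\)-action~\(P\) with an invariant cover \(P\prto Z\) such that the shear map
\[
P\times_{\HH^0}\HH^1\to P\times_Z P,\qquad (y,h)\mapsto(y,yh),
\]
is invertible. An action is \emph{basic} if it is a principal bundle over some base~\(Z\).

Let \(X\) carry commuting left \(\GG\)- and right \(\HH\)-actions. It is a \emph{bibundle functor} \(\GG\to\HH\) if \(\rg\colon X\to\GG^0\) is a principal \(\HH\)-bundle. It is a \emph{bibundle equivalence} if, in addition, \(\s\colon X\to\HH^0\) is a principal \(\GG\)-bundle; then we call \(\GG\) and~\(\HH\) \emph{Morita equivalent}. This relation is reflexive and symmetric. We call \(X\) a \emph{bibundle actor} if the \(\HH\)-action is basic and \(\s\) is a cover.

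We say that bibundle functors \(X\colon\GG\to\KK\) and \(Y\colon\KK\to\HH\) \emph{compose} if the action \((x,y)k=(xk,k^{-1}y)\) on \(X\times_{\KK^0}Y\) is basic and its base \(X\times_\KK Y\), with the induced actions, is a bibundle functor. We use the same terminology for bibundle actors.

For a cover \(p\colon X\prto\GG^0\), the groupoid \(\GG(X)\) has objects~\(X\) and arrows \(X\times_{\GG^0}\GG^1\times_{\GG^0}X\). If \(\GG\) is an object~\(Z\), this is the \emph{\v Cech groupoid} \(\Cech(p)\). An \emph{anafunctor} \((X,p,F)\colon\GG\to\HH\) consists of such a cover and a functor \(F\colon\GG(X)\to\HH\). A \(2\)-arrow \((X_1,p_1,F_1)\Rightarrow(X_2,p_2,F_2)\) is a natural transformation between the two induced functors on \(\GG(X_1\times_{\GG^0}X_2)\). This gives a bicategory \(\Ana_\Cat\) by \cite[Theorem~3.22]{MZ}.

Bibundle functors \(\GG\to\HH\) and equivariant maps form a category \(\Bib_\Cat(\GG,\HH)\). The \emph{comparison functor}
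\begin{equation}
\label{eq:comparison}
\Bib_\Cat(\GG,\HH)\to\Ana_\Cat(\GG,\HH),\qquad X\mapsto(X,\rg,F_X),
\end{equation}
is defined by \(x\cdot F_X(x,g,x')=g\cdot x'\). It sends \(f\colon X_1\to X_2\) to the transformation~\(\Phi\) with \(x_2\cdot\Phi(x_1,x_2)=f(x_1)\).

The following facts from~\cite{MZ} hold for all subcanonical pretopologies.
\begin{enumerate}[label=\textup{(F\arabic*)}]
\item\label{F1} A functor \(F\colon\GG\to\HH\) gives a bibundle functor \(\GG^0\times_{\HH^0}\HH^1\) with \(g(x,h)h'=(\rg(g),F(g)hh')\) (Lemma~6.6).
\item\label{F2} The groupoids \(\GG(X)\) and \(\GG\) are Morita equivalent (Proposition~6.7 and Example~6.8). For a cover \(p\colon X\prto Z\), the object \(X\) is a bibundle equivalence \(Z\to\Cech(p)\) (Example~6.3).
\item\label{F3} An action of \(\Cech(p)\) is basic if and only if it is isomorphic to \(W\times_ZX\) for some map \(W\to Z\), with \((w,x)(x,x')=(w,x')\). Its base is then~\(W\) (proof of Proposition~7.3).
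\item\label{F4} A map whose pull-back along a cover is invertible is itself invertible (Proposition~2.4).
\end{enumerate}

\subsection{The assumptions of Meyer and Zhu}

Assumptions 2.6, 2.7, 7.2 and~7.1 in~\cite{MZ} are, in this order:
\begin{itemize}[leftmargin=3.5em]
\item[(L)] a map whose pull-back along some cover is a cover is itself a cover;
\item[(L\(^+\))] if \(p\) and \(f\circ p\) are covers, then \(f\) is a cover;
\item[(B)] an action of the \v Cech groupoid of a cover is basic if its anchor map is a cover;
\item[(B\(^+\))] all actions of \v Cech groupoids of covers are basic.
\end{itemize}
Here (L\(^+\)) implies (L) and (B\(^+\)) implies (B).

\begin{theorem}[{\cite[Propositions 7.8 and 7.19, Theorems 7.13, 7.15 and 7.23]{MZ}}]
\label{the:MZ}
Assume \textup{(L)} and \textup{(B)}. Then any two bibundle functors \(X\colon\GG\to\KK\) and \(Y\colon\KK\to\HH\) compose, and
\begin{equation}
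\label{eq:composite}
X\times_{\KK^0}Y\to X\times_{\GG^0}(X\times_\KK Y),\qquad (x,y)\mapsto(x,[x,y]),
\end{equation}
is invertible. Bibundle functors form a bicategory \(\Bib_\Cat\), whose equivalences are the bibundle equivalences. The functors~\eqref{eq:comparison} are part of an equivalence of bicategories \(\Bib_\Cat\to\Ana_\Cat\).

Under \textup{(L\(^+\))} and \textup{(B\(^+\))}, bibundle actors compose and form a bicategory as well.
\end{theorem}

\subsection{Sheaves of sets}

Choose a universe in which \(\Cat\) is small. Let \(\Sh\) be the topos of sheaves of sets on \((\Cat,\covers)\), with the epimorphisms as covers. The Yoneda embedding \(\Cat\to\Sh\) is fully faithful and preserves fibre products. A map of sheaves \(P\to Z\) with \(Z\) in~\(\Cat\) is an epimorphism if and only if some cover \(X\prto Z\) in~\(\Cat\) factors through it. So groupoids, principal bundles and anafunctors in~\(\Cat\) remain such in~\(\Sh\). Conversely, let \(\HH\) and~\(Z\) belong to~\(\Cat\). A principal \(\HH\)-bundle \(P\to Z\) in~\(\Sh\) \emph{comes from~\(\Cat\)} exactly when \(P\) is representable and \(P\to Z\) is in~\(\covers\).

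\begin{lemma}
\label{lem:sheaves}
Theorem~\textup{\ref{the:MZ}} applies to~\(\Sh\). For groupoids \(\GG,\HH\) in~\(\Cat\), the inclusion \(\Ana_\Cat(\GG,\HH)\to\Ana_{\Sh}(\GG,\HH)\) is an equivalence of categories.
\end{lemma}

\begin{proof}
The epimorphisms in a topos form a subcanonical pretopology, which clearly satisfies (L\(^+\)). An arrow in a \v Cech groupoid is determined by its range and source. So for any action~\(Y\) of it, \((y,g)\mapsto(y,yg)\) is a monomorphism into \(Y\times Y\), and hence an equivalence relation. Equivalence relations in a topos are kernel pairs of their quotient maps. This gives (B\(^+\)).

The inclusion is fully faithful because the Yoneda embedding is. Let \((Y,p,F)\) be an anafunctor \(\GG\to\HH\) in~\(\Sh\). Choose \(j\colon X\to Y\) such that \(pj\) is a cover in~\(\Cat\), and let \(j_*\colon\GG(X)\to\GG(Y)\) be the induced functor. Then \((X,pj,Fj_*)\) is an anafunctor in~\(\Cat\), and \((x,y)\mapsto F(y,1_{p(y)},j(x))\) is an invertible \(2\)-arrow from it to \((Y,p,F)\).
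\end{proof}

\section{Gluing principal bundles}
\label{sec:gluing}

\subsection{Cocycles}

\begin{definition}
An \emph{\(\HH\)-cocycle} over~\(Z\) is a cover \(p\colon X\prto Z\) with a functor \(c\colon\Cech(p)\to\HH\). A principal \(\HH\)-bundle \(P\prto Z\) \emph{realises}~\(c\) if there is a map \(\varphi\colon X\to P\) over~\(Z\) with
\[
\s(\varphi(x))=c^0(x),\qquad \varphi(x)\cdot c(x,x')=\varphi(x')
\]
for all \((x,x')\in X\times_ZX\). A groupoid \(\HH\) \emph{admits gluing} if each \(\HH\)-cocycle is realised by a principal bundle.
\end{definition}

\begin{assumption}
\label{assum:gluing}
Every groupoid in \((\Cat,\covers)\) admits gluing.
\end{assumption}

\begin{theorem}
\label{the:one_groupoid}
The following are equivalent for a groupoid \(\HH\) in \((\Cat,\covers)\):
\begin{enumerate}
\item \(\HH\) admits gluing;
\item every principal \(\HH\)-bundle in~\(\Sh\) over an object of~\(\Cat\) comes from~\(\Cat\);
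\item any two bibundle functors \(\GG\to\KK\to\HH\) in~\(\Cat\) compose;
\item the comparison functor~\eqref{eq:comparison} is an equivalence for each groupoid~\(\GG\).
\end{enumerate}
\end{theorem}

\begin{proof}
(1)\(\Rightarrow\)(2): Let \(P\to Z\) be a principal \(\HH\)-bundle in~\(\Sh\) with \(Z\) in~\(\Cat\). Some cover \(p\colon X\prto Z\) lifts to \(\varphi\colon X\to P\). The equation \(\varphi(x)c(x,x')=\varphi(x')\) defines a cocycle~\(c\), which lies in~\(\Cat\) by the Yoneda Lemma. Principality identifies
\[
X\times_{\HH^0}\HH^1\to P,\qquad (x,h)\mapsto\varphi(x)h,
\]
with the projection \(X\times_ZP\to P\). So this map is an epimorphism. It identifies \((x,h)\) and \((x',h')\) if and only if \(p(x)=p(x')\) and \(h=c(x,x')h'\). This describes \(P\), its action and its projection in terms of~\(c\) alone. The same description applies to a realisation of~\(c\) in~\(\Cat\), which is therefore isomorphic to~\(P\).

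(2)\(\Rightarrow\)(3): Given \(X\colon\GG\to\KK\) and \(Y\colon\KK\to\HH\), form \(W\defeq X\times_\KK Y\) in~\(\Sh\). This is a principal \(\HH\)-bundle over~\(\GG^0\). By~(2), it is a bibundle functor in~\(\Cat\). The projection \(X\times_{\KK^0}Y\to W\) is a principal \(\KK\)-bundle in~\(\Sh\). By~\eqref{eq:composite}, it is a pull-back of the cover \(X\prto\GG^0\). Thus it is a principal bundle in~\(\Cat\).

(3)\(\Rightarrow\)(1): Let \(c\colon\Cech(p)\to\HH\) be a cocycle. Compose the equivalence \(Z\to\Cech(p)\) in~\ref{F2} with the bibundle functor of~\(c\) in~\ref{F1}. The result is a principal \(\HH\)-bundle over~\(Z\). It is the base of the action \((x,h)(x,x')=(x',c(x,x')^{-1}h)\) on \(X\times_{\HH^0}\HH^1\). It realises~\(c\) through \(\varphi(x)\defeq[x,1]\).

(2)\(\iff\)(4): The inclusions and the comparison functors form a commuting square
\[
\begin{array}{ccc}
\Bib_\Cat(\GG,\HH)&\longrightarrow&\Ana_\Cat(\GG,\HH)\\
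\big\downarrow&&\big\downarrow\\
\Bib_{\Sh}(\GG,\HH)&\longrightarrow&\Ana_{\Sh}(\GG,\HH).
\end{array}
\]
The right and bottom functors are equivalences by Lemma~\ref{lem:sheaves}, and the left one is fully faithful. So (4) says that the left functor is essentially surjective for all~\(\GG\). This follows from~(2), applied to the base~\(\GG^0\). If \(\GG\) runs through the objects of~\(\Cat\), it is the same as~(2).
\end{proof}

\subsection{The bicategory of bibundle functors}

\begin{theorem}
\label{the:main}
Let \(\covers\) be any subcanonical pretopology. The groupoids that admit gluing, with bibundle functors and equivariant maps, form a bicategory. The comparison functors give an equivalence to the full sub-bicategory of \(\Ana_\Cat\) on the same objects. The equivalences in this bicategory are the bibundle equivalences. Hence Morita equivalence is transitive among groupoids that admit gluing.

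Furthermore, the following are equivalent:
\begin{enumerate}
\item Assumption~\textup{\ref{assum:gluing}} holds;
\item all bibundle functors compose;
\item each anafunctor is isomorphic in \(\Ana_\Cat\) to that of a bibundle functor;
\item the bicategory \(\Bib_\Cat\) of all groupoids exists, and the comparison functors give an equivalence \(\Bib_\Cat\to\Ana_\Cat\).
\end{enumerate}
These conditions follow from \textup{(L)} and \textup{(B)}, and imply neither of them.
\end{theorem}

\begin{proof}
Consider the full sub-bicategory of \(\Bib_{\Sh}\) on the groupoids in~\(\Cat\) that admit gluing. By Theorem~\ref{the:one_groupoid} and its proof, all its arrows come from~\(\Cat\), and their composites are those formed in~\(\Cat\). This gives the bicategory. The equivalence \(\Bib_{\Sh}\to\Ana_{\Sh}\) maps bibundle functors in~\(\Cat\) into the locally full sub-bicategory \(\Ana_\Cat\). So it restricts to a homomorphism, which is the identity on objects. This is an equivalence on each category of arrows by Theorem~\ref{the:one_groupoid}.(4), hence an equivalence of bicategories.

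By Theorem~\ref{the:MZ} for~\(\Sh\), an arrow \(X\colon\GG\to\HH\) is an equivalence if and only if \(\s\colon X\to\HH^0\) is a principal \(\GG\)-bundle in~\(\Sh\). Since \(\GG\) admits gluing, this holds if and only if it is a principal \(\GG\)-bundle in~\(\Cat\).

The equivalence of (1)--(4) now follows from Theorem~\ref{the:one_groupoid}; the square in its proof shows that the comparison functors are always fully faithful. Conditions (L) and (B) imply~(2) by Theorem~\ref{the:MZ}. The last claim is proved in Theorem~\ref{the:spin}.
\end{proof}

\subsection{Bibundle actors}

The hypotheses for bibundle actors cannot be weakened. This is shown in \cite[Remark~7.14]{MZ} if \(\Cat\) has a final object and all maps to it are covers. We remove that restriction. The argument for (L\(^+\)) is the one given there.

\begin{proposition}
\label{pro:actors}
All bibundle actors compose if and only if \textup{(L\(^+\))} and \textup{(B\(^+\))} hold.
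\end{proposition}

\begin{proof}
Sufficiency is part of Theorem~\ref{the:MZ}. Assume that bibundle actors compose, and let \(p\colon X\prto Z\) be a cover. We compose the equivalence \(X\colon Z\to\Cech(p)\) with two bibundle actors.

Let \(f\colon Z\to Z'\) be such that \(fp\) is a cover. Then \(X\) with right anchor map \(fp\) is a bibundle actor \(\Cech(p)\to Z'\). The composite is \(Z\) with right anchor map~\(f\). So \(f\) is a cover.

Let \(Y\) be an action of \(\Cech(p)\) and \(\KK\defeq Y\rtimes\Cech(p)\). The left action \(\gamma(y,g)\defeq(y\gamma^{-1},\gamma g)\) and right multiplication make \(\KK^1\) a bibundle actor \(\Cech(p)\to\KK\). The composite is the quotient of \(\KK^1\) by left multiplication, that is, \(\KK^0=Y\) with its canonical \(\KK\)-action. So this action is basic. It has the same invariant maps and shear maps as the given action of \(\Cech(p)\), which is therefore basic as well.
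\end{proof}

\section{Topological spaces}
\label{sec:top}

Let \(\Cat\) be the category \(\Top\) of topological spaces or the category \(\Haus\) of Hausdorff spaces. In both cases, coequalisers are quotient maps, and hence so are the covers of a subcanonical pretopology. We write \(\cl A\) for the closure of~\(A\). A \emph{double covering} is a locally trivial map with two-point discrete fibres.

\begin{definition}
A \emph{chain} in a space is a triple of subsets \((A_0,A_1,A_2)\) with
\[
A_0\cap\cl(A_1\cap\cl A_2)\neq\emptyset.
\]
A continuous map \emph{lifts chains} if the preimage of each chain is a chain. Let \(\desc\) be the class of maps in~\(\Cat\) all of whose pull-backs in \(\Top\) lift chains.
\end{definition}

This is the criterion of Reiterman and Tholen~\cite{RT} for effective descent maps in~\(\Top\), written with closures instead of ultrafilters (see also~\cite{CH}). Our proofs use only the definition above.

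\begin{theorem}
\label{the:top}
Let \(\covers\) be a subcanonical pretopology on \(\Top\) or \(\Haus\) that contains all double coverings. The following are equivalent:
\begin{enumerate}
\item \(\covers\subseteq\desc\);
\item \textup{(B\(^+\))} holds;
\item \textup{(B)} holds;
\item the group \(\Z/2\) admits gluing.
\end{enumerate}
If they fail, then Morita equivalence is not transitive. If \(\covers\) satisfies \textup{(L)}, then they are also equivalent to each of the following:
\begin{enumerate}[start=5]
\item bibundle functors form a bicategory that is equivalent to \(\Ana_\Cat\) through the comparison functors;
\item Morita equivalence is transitive.
\end{enumerate}
\end{theorem}

We prove this in Section~\ref{sec:top_proof}, after some preparation. We shall use the following observation several times. Let a finite group~\(\Gamma\) act on~\(P\), and let \(\pi\colon P\to Z\) be an invariant quotient map such that the shear map \(P\times\Gamma\to P\times_ZP\) is a homeomorphism. Then \(\pi\) is open because it is an orbit map. It is locally injective because the diagonal is open in \(P\times_ZP\). So it has local sections and is a locally trivial \(\Gamma\)-bundle.

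\subsection{Maps that lift chains}

\begin{lemma}
\label{lem:desc}
The class \(\desc\) is a subcanonical pretopology that satisfies \textup{(L\(^+\))}. It contains all open surjections and all proper surjections.
\end{lemma}

\begin{proof}
The pretopology axioms are immediate. Continuous images of chains are chains, and a chain remains one if its members are enlarged. So \(f\) lifts chains if \(fp\) does, which gives (L\(^+\)).

Let \(p\) lift chains. The chains \((\{z\},\{z\},\{z\})\) show that \(p\) is surjective. If \(p^{-1}(A)\) is closed and \(z\in\cl A\), then the chain \((\{z\},A,A)\) shows that \(z\in A\). Thus \(p\) is a quotient map, and \(\desc\) is subcanonical.

Open and proper surjections are stable under pull-back. An open surjection lifts chains because taking preimages commutes with closures. A closed surjection lifts chains because taking images commutes with closures and \(p(p^{-1}(A)\cap B)=A\cap p(B)\).
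\end{proof}

All directed sets below are such that each element lies outside some tail. Any net may be reindexed in this way by taking a product with~\(\N\). Given directed sets \(I\) and \(J_i\) for \(i\in I\), let
\[
T\defeq T_0\sqcup T_1\sqcup T_2,\qquad T_0\defeq\{\infty\},\quad T_1\defeq I,\quad T_2\defeq\bigsqcup_{i\in I}J_i.
\]
Declare \(U\subseteq T\) open if it contains a tail of~\(J_i\) whenever \(i\in U\), and a tail of~\(I\) if \(\infty\in U\). We call \(T\) a \emph{test space}. It is Hausdorff because the closed and open subsets \(\{j\}\) for \(j\in T_2\) and \(\{i\}\cup J_i\) for \(i\in I\) separate points. The subsets \(T_0\) and \(T_0\cup T_1\) are closed, and \((T_0,T_1,T_2)\) is a chain.

A map \(g\) from~\(T\) to a space is continuous if and only if \((g(j))_{j\in J_i}\) converges to \(g(i)\) for all~\(i\) and \((g(i))_{i\in I}\) converges to \(g(\infty)\). Equivalently, \(g\) is continuous on \(T_1\cup T_2\) and on \(T_0\cup T_1\). Hence any chain \((A_0,A_1,A_2)\) receives a continuous map~\(g\) from a test space with \(g(T_k)\subseteq A_k\) for \(k=0,1,2\).

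The next result is due to Reiterman and Tholen~\cite{RT}, apart from its formulation. We include a proof for completeness.

\begin{proposition}
\label{pro:RT}
Let \(p\colon X\to Z\) be in \(\desc\). Each action \(Y\) of \(\Cech(p)\) in~\(\Cat\) is isomorphic to \(W\times_ZX\) for a map \(W\to Z\) in~\(\Cat\).
\end{proposition}

\begin{proof}
Let \(\pi\colon Y\to W\) be the orbit space with the quotient topology, and let \(f\colon W\to Z\) be induced by~\(p\circ\s\). If \(f(w)=p(x)\), then the orbit~\(w\) contains a unique point \(\langle w,x\rangle\) with anchor~\(x\). So \((\pi,\s)\colon Y\to W\times_ZX\) is an equivariant continuous bijection.

Call a function \(g\colon T\to W\) on a test space \emph{good} if each of its restrictions to \(T_0\cup T_1\) and \(T_1\cup T_2\) has a continuous lift to~\(Y\). Then \(fg\) is continuous. Let \(X'\defeq T\times_ZX\), let \(X'_k\) be the preimage of~\(T_k\), and put
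\[
\hat g\colon X'\to Y,\qquad (t,x)\mapsto\langle g(t),x\rangle.
\]
If \(\tilde g\) is one of the two lifts, then \(\hat g(t,x)=\tilde g(t)\cdot(\s(\tilde g(t)),x)\). So \(\hat g\) is continuous on \(X'_0\cup X'_1\) and on \(X'_1\cup X'_2\). Since \(p\in\desc\), there is \(u\in X'_0\cap\cl(X'_1\cap\cl X'_2)\). Let \(\Gamma\subseteq X'\times Y\) be the graph of \(\hat g\) over~\(X'_2\). Its closure contains the graph over \(X'_1\cap\cl X'_2\), and therefore
\begin{equation}
\label{eq:graph}
(u,\hat g(u))\in\cl\Gamma.
\end{equation}

For \(A\subseteq W\), let \(\kappa A\defeq\pi(\cl\pi^{-1}(A))\). Let \(w\in\kappa\kappa A\). There is a net \((y_i)\) with \(\pi(y_i)\in\kappa A\) that converges to a point in the orbit~\(w\). For each~\(i\), there is a net in \(\pi^{-1}(A)\) that converges to a point in the orbit of~\(y_i\). These nets define a good function~\(g\) with \(g(\infty)=w\) and \(g(T_2)\subseteq A\). Then \eqref{eq:graph} gives \(w\in\kappa A\). So \(\kappa\kappa A=\kappa A\), which implies that \(\pi^{-1}(\kappa A)\) is closed. Thus \(\kappa A=\cl A\).

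Now let \(D\subseteq Y\), and let \((w,x)\) be in the closure of the image of~\(D\) in \(W\times_ZX\). We must show \(\langle w,x\rangle\in\cl D\). Let \(I\) be the directed set of pairs \(i=(O,n)\), where \(O\) is an open neighbourhood of~\(x\) and \(n\in\N\). For each such pair, \(w\) lies in \(\cl\pi(D\cap\s^{-1}(O))=\kappa\,\pi(D\cap\s^{-1}(O))\). So there are points \(d_j\in D\cap\s^{-1}(O)\), \(j\in J_i\), whose orbits have representatives that converge to a point in the orbit~\(w\). Put \(g(j)\defeq\pi(d_j)\) on~\(T_2\) and \(g\defeq w\) on \(T_0\cup T_1\). This function is good. The map \(\xi\colon T_0\cup T_2\to X\) with \(\xi(\infty)=x\) and \(\xi(j)=\s(d_j)\) is continuous. Hence
\[
((t,x'),y)\mapsto y\cdot(x',\xi(t))
\]
is continuous on the graph of \(\hat g\) over \(X'_0\cup X'_2\). It maps \(\Gamma\) into~\(D\) and \((u,\hat g(u))\) to \(\langle w,x\rangle\). So \eqref{eq:graph} gives \(\langle w,x\rangle\in\cl D\). Thus \(Y\cong W\times_ZX\).

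Finally, let \(Y\) and \(Z\) be Hausdorff. The map \(Y\times_XY\to W\times_ZW\) is a pull-back of~\(p\), hence a quotient map. The preimage of the diagonal of~\(W\) is the diagonal of~\(Y\). So the diagonal is closed in \(W\times_ZW\), which is closed in \(W\times W\). Thus \(W\) is Hausdorff.
\end{proof}

\subsection{Two transformation groupoids}
\label{sec:two}

Let \(\covers\) be as in Theorem~\ref{the:top}. Let \(S\subseteq\R^3\) be the unit sphere. Let \(S_k\) be the set of points whose last non-zero coordinate is the \((k+1)\)st. So \(S_0=\{\pm e_1\}\), the set \(S_1\) consists of two open arcs of the equator, and \(S_2\) consists of two open hemispheres. We call these six pieces \emph{cells}. Define \(\varepsilon\colon S\to\Z/2\) to be \(0\) if the last non-zero coordinate is positive and \(1\) otherwise. It is constant on each cell, and \(\varepsilon(-z)=\varepsilon(z)+1\).

Let \(M\) be a Hausdorff space with a continuous involution~\(\sigma\) and a continuous map \(M\to S\) that intertwines \(\sigma\) and the antipodal map. We also write \(\varepsilon\) for the pull-back of~\(\varepsilon\) to any space over~\(M\). Let
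\[
\KK\defeq M\rtimes\Z/4,\qquad \GG\defeq M\rtimes(\Z/2\times\Z/2),
\]
where \(k\in\Z/4\) acts by \(\sigma^k\) and \((a,b)\) acts by~\(\sigma^a\). Their range and source maps are composites of two double coverings, so these are groupoids in \((\Cat,\covers)\).

\begin{definition}
A \emph{phase} on a space \(X\) over~\(M\) is a function \(\nu\colon X\to\Z/4\) with \(\nu\equiv\varepsilon\bmod2\) such that each \(x_0\in X\) has a neighbourhood on which \(\nu-\nu(x_0)\) takes values in \(\{0,1\}\).

A \emph{lift of order four} of~\(\sigma\) is a double covering \(Q\to M\) with a continuous map \(\tau\colon Q\to Q\) over~\(\sigma\) such that \(\tau^2\) exchanges the two points in each fibre.
\end{definition}

\begin{proposition}
\label{pro:obstruction}
Assume that there is a cover \(q\colon X\prto M\) with a phase on~\(X\), and that \(\sigma\) has no lift of order four. Then \(\KK\) and~\(\GG\) are both Morita equivalent to \(\KK(X)\), but not to each other. Furthermore, \(\Z/2\) does not admit gluing.
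\end{proposition}

\begin{proof}
The arrows of \(\KK(X)\) are the triples \((x,k,x')\) with \(\sigma^kq(x)=q(x')\). They satisfy \(\varepsilon(x')\equiv\varepsilon(x)+k\bmod 2\). So
\[
d(x,k,x')\defeq\nu(x)+k-\nu(x')
\]
is a homomorphism to \(\{0,2\}\subseteq\Z/4\). Near a given arrow \((x_0,k,x_0')\), both \(\nu(x)-\nu(x_0)\) and \(\nu(x')-\nu(x_0')\) lie in \(\{0,1\}\). Their difference is even, so they are equal. Hence \(d\) is locally constant. We get a continuous functor
\[
\KK(X)\to\GG(X),\qquad (x,k,x')\mapsto\bigl(x,(k\bmod2,\ d(x,k,x')/2),x'\bigr).
\]
Replacing \(k\) by \(k+2\) keeps \(k\bmod 2\) and changes \(d/2\). So this functor is bijective. Its inverse is continuous, again because \(d\) is locally constant. By~\ref{F2}, both \(\KK\) and~\(\GG\) are Morita equivalent to \(\KK(X)\cong\GG(X)\).

Suppose that \(B\) is a bibundle equivalence \(\KK\to\GG\). Then \(B\) carries commuting free actions of \(\Z/4\) and \(\Z/2\times\Z/2\). The map \(\rg\colon B\to M\) is \(\Z/4\)-equivariant and is a locally trivial \(\Z/2\times\Z/2\)-bundle. The map \(\s\colon B\to M\) is \(\Z/4\)-invariant and \(\Z/2\times\Z/2\)-equivariant. For \(y\in B\), we have \(\rg(2\cdot y)=\rg(y)\), so \(2\cdot y=y\cdot(a,b)\) for some \((a,b)\neq(0,0)\). Applying \(\s\) gives \(a=0\) because \(\sigma\) has no fixed points. So \(2\) acts like \((0,1)\). Then \(Q\defeq B/(\Z/2\times\{0\})\) with the action of \(1\in\Z/4\) is a lift of order four, a contradiction.

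Suppose that \(\Z/2\) admits gluing. By Theorem~\ref{the:one_groupoid}, the anafunctor \((X,q,d/2)\colon\KK\to\Z/2\) is isomorphic to \((Q,\rg,F_Q)\) for a bibundle functor~\(Q\). This is a \(\Z/4\)-equivariant double covering of~\(M\). Let \(x\in X\) and \(y\in Q\) lie over the same point. Since \(\Z/2\) is commutative, naturality gives \(F_Q(y,2,y)=d(x,2,x)/2=1\). That is, \(2\in\Z/4\) exchanges the two points in each fibre of~\(Q\). This is again a lift of order four.
\end{proof}

\subsection{Biquotient maps}

A continuous surjection \(q\colon X\to Z\) is \emph{biquotient} if any family of open subsets that covers a fibre \(q^{-1}(z)\) has finitely many members whose images cover a neighbourhood of~\(z\). These maps form a subcanonical pretopology with (L\(^+\)) by \cite[Proposition~9.9]{MZ}, and double coverings are biquotient.

\begin{theorem}
\label{the:sphere}
Take the biquotient maps as covers in \(\Top\) or \(\Haus\). Then \(S\rtimes\Z/4\) and \(S\rtimes(\Z/2\times\Z/2)\) are both Morita equivalent to one separable metrisable groupoid, but they are not Morita equivalent to each other.
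\end{theorem}

\begin{proof}
We apply Proposition~\ref{pro:obstruction} with \(M=S\). A double covering of~\(S\) is trivial. A lift \(\tau\) of the antipodal map with \(\tau^4=\id\) permutes its two components, so \(\tau^2\) preserves them. Thus there is no lift of order four.

Let \(X\) be the disjoint union of the twelve subspaces \(C\cup C'\subseteq S\) for cells \(C,C'\) with \(\dim C<\dim C'\). Let \(z\) belong to a cell~\(C\). The pieces of~\(X\) that contain~\(z\) cover \(S\setminus(-C)\), which is a neighbourhood of~\(z\). If we choose a neighbourhood of~\(z\) in each of these finitely many pieces, then their union is still a neighbourhood of~\(z\) in~\(S\). So \(X\to S\) is biquotient.

On a piece \(C\cup C'\) with \(\dim C<\dim C'\), let \(\nu\) be constant on~\(C\), with a value~\(n\) of the correct parity. Let it be \(n\) or \(n+1\) on~\(C'\), as parity dictates. This is a phase because \(C'\) is open in \(C\cup C'\).
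\end{proof}

This cover is modelled on the cover of a three-element ordered set by its two-element subsets. That is a standard example of non-effective descent for finite spaces; see Janelidze and Sobral~\cite{JS1}, who study \'etale descent for finite spaces in~\cite{JS2}.

\subsection{Covers that do not lift chains}

We now produce the same obstruction from an arbitrary cover outside \(\desc\).

\begin{proposition}
\label{pro:bad_cover}
Let \(\covers\) be as in Theorem~\textup{\ref{the:top}}, with \(\covers\not\subseteq\desc\). Then there are \((M,\sigma)\) and a cover of~\(M\) that satisfy the hypotheses of Proposition~\textup{\ref{pro:obstruction}}.
\end{proposition}

\begin{proof}
Some pull-back in \(\Top\) of some cover fails to lift a chain. Map a test space~\(T\) to this chain and pull back further. Since \(T\) is Hausdorff, we get a cover \(X'\prto T\) in~\(\Cat\). The preimage of \((T_0,T_1,T_2)\) in~\(X'\) is not a chain. Let
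\[
M\defeq(T_0\times S_0)\cup(T_1\times S_1)\cup(T_2\times S_2)\subseteq T\times S,\qquad \sigma(t,z)\defeq(t,-z).
\]

\emph{Some cover of \(M\) has a phase.} The projection from \(X\defeq M\times_TX'\) to~\(M\) is a cover. Let \(X_k\subseteq X\) be the preimage of~\(T_k\). Then \(X_0\) and \(X_0\cup X_1\) are closed, \(\varepsilon\) is locally constant on each subspace~\(X_k\), and \((X_0,X_1,X_2)\) is not a chain.

Let \(x_0\in X_k\). Choose an open neighbourhood \(U\) of~\(x_0\) that misses \(X_l\) for \(l<k\), such that \(\varepsilon\) is constant on \(U\cap X_k\). If \(k=0\), we may also arrange that \(U\) misses \(X_1\cap\cl X_2\), because \((X_0,X_1,X_2)\) is not a chain. Then \(U\cap X_l\) is open for \(l>k\). This is clear for \(l=2\), and for \(k=0\) we have \(U\cap X_1=U\setminus(X_0\cup\cl X_2)\). Hence
\[
U'\defeq\{x\in U\mid\varepsilon(x)\neq\varepsilon(x_0)\}
\]
is open. Choose \(n\in\Z/4\) with parity \(\varepsilon(x_0)\). The function that is \(n+1\) on~\(U'\) and \(n\) on \(U\setminus U'\) is a phase on~\(U\). So phases exist locally.

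For any phase \(\nu\) and any point~\(x\), the function \(\nu-\nu(x)\) is determined near~\(x\) by its parity \(\varepsilon-\varepsilon(x)\). Thus two phases differ by a locally constant function to \(\{0,2\}\). Conversely, adding such a function to a phase gives a phase. So the germs of phases form a double covering \(\tilde X\to X\), which is Hausdorff if \(X\) is. Evaluating germs gives a phase on~\(\tilde X\), and \(\tilde X\to X\to M\) is a cover.

\smallskip

\emph{There is no lift of order four.} Suppose that \((Q,\tau)\) is one. For \(t\in T_k\), let \(N_t\) be the set of connected components of the restriction of~\(Q\) to \(\{t\}\times S_k\). Since cells are contractible, \(N_t\) has four elements, two over each cell. The map \(\tau\) exchanges the two cells, and \(\tau^2\) exchanges the two components over each cell. So \(\tau\) permutes \(N_t\) cyclically.

By a \emph{cap} we mean an open spherical cap of radius less than \(\pi/2\) centred on the equator. It meets each of the two hemispheres in a non-empty connected set. Choose an open neighbourhood \(V\) of~\(\infty\), a cap \(D\) centred at~\(e_1\), and a continuous section \(\alpha\) of~\(Q\) over \(M\cap(V\times D)\). Fix \(i\in V\cap T_1\).

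Let \(y\in Q\) lie over \((i,z)\), where \(z\in S_1\). Choose an open neighbourhood \(V'\) of~\(i\), a cap \(D'\ni z\), and a continuous section \(\beta\) over \(M\cap(V'\times D')\) through~\(y\). For all sufficiently large \(j\in J_i\) we have \(j\in V'\). Then let
\[
A_j(y)\subseteq N_j
\]
be the set of components that meet \(\beta(\{j\}\times(D'\cap S_2))\). It contains exactly one component over each hemisphere. Shrinking the cap does not change it. Two choices of~\(\beta\) agree near \((i,z)\), so they give the same \(A_j(y)\) for all sufficiently large~\(j\). Let \(A(y)\) be the family \((A_j(y))\) up to equality on a tail of~\(J_i\). It depends only on~\(y\). Using the section \(\tau\beta\sigma\) through~\(\tau y\), we get
\begin{equation}
\label{eq:A}
A(\tau y)=\tau A(y).
\end{equation}

The same section \(\beta\) serves for all points of \(\beta(\{i\}\times(D'\cap S_1))\), so \(A\) is constant on this set. Hence \(A\) is locally constant and descends to a function on~\(N_i\). Now take \(\beta=\alpha\). The cap \(D\) meets both arcs in~\(S_1\). So \(A\) has the same value on two elements of~\(N_i\) that lie over different arcs. In a suitable order, these are \(n\) and~\(\tau n\). Then \(\tau A(n)=A(n)\) by~\eqref{eq:A}. Thus \(A_j(y)\) is \(\tau^2\)-invariant for \(y\in n\) and all sufficiently large~\(j\). This is impossible because it contains exactly one component over each hemisphere.
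\end{proof}

\subsection{Proof of the classification}
\label{sec:top_proof}

\begin{proof}[Proof of Theorem~\textup{\ref{the:top}}]
Proposition~\ref{pro:RT} and~\ref{F3} give (1)\(\Rightarrow\)(2), and (2)\(\Rightarrow\)(3) is trivial.

Assume~(3), and let \(c\colon\Cech(p)\to\Z/2\) be a cocycle for \(p\colon X\prto Z\). Let \(\Cech(p)\) act on \(Y\defeq X\times\Z/2\) by \((x,a)(x,x')\defeq(x',a+c(x,x'))\). The anchor map is a cover, so this action is basic. Let \(\pi\colon Y\prto P\) be its bundle projection. Then \(Y\cong P\times_ZX\) by~\ref{F3}. The translation action of \(\Z/2\) descends to~\(P\), and \(P\to Z\) is a quotient map because \(Y\to Z\) is one. The shear map \(P\times\Z/2\to P\times_ZP\) pulls back along the cover induced by~\(p\) to the shear map of the trivial bundle \(Y\to X\). So it is a homeomorphism by~\ref{F4}. Thus \(P\to Z\) is a double covering, hence a cover. It realises~\(c\) through \(\varphi(x)\defeq\pi(x,0)\). This proves~(4).

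If (1) fails, then Propositions \ref{pro:bad_cover} and~\ref{pro:obstruction} show that both (4) and~(6) fail. Finally, (L) and~(3) imply (5) and~(6) by Theorem~\ref{the:main}, and (5) implies~(4) by the same theorem.
\end{proof}

\begin{corollary}
The pretopology \(\desc\) satisfies \textup{(L\(^+\))} and \textup{(B\(^+\))}. Among the subcanonical pretopologies that contain the double coverings, it is the largest one for which bibundle functors compose, and the largest one for which Morita equivalence is transitive. The biquotient maps do not satisfy \textup{(B)}.
\end{corollary}

\begin{proof}
Combine Lemma~\ref{lem:desc} with Theorems \ref{the:main}, \ref{the:top} and~\ref{the:sphere}.
\end{proof}

The last statement answers a question in \cite[Section~9.2]{MZ}. The space~\(X\) in the proof of Theorem~\ref{the:sphere} is not locally compact, and the next result explains why.

\begin{corollary}
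The biquotient maps between locally compact Hausdorff spaces satisfy \textup{(L\(^+\))} and \textup{(B\(^+\))}. So Morita equivalence is transitive in that category.
\end{corollary}

\begin{proof}
This category is closed under fibre products, and only (B\(^+\)) needs proof. Let \(p\colon X\to Z\) be a cover and \(z\in Z\). Covering \(p^{-1}(z)\) by relatively compact open subsets, we find a compact \(C\subseteq X\) such that \(p(C)\) is a neighbourhood of~\(z\). The map \(C\to p(C)\) is proper, so its pull-backs lift chains. A chain remains a chain when intersected with a neighbourhood of a point of \(A_0\cap\cl(A_1\cap\cl A_2)\). Hence all pull-backs of~\(p\) lift chains. Proposition~\ref{pro:RT} writes any action of \(\Cech(p)\) as \(Y=W\times_ZX\) with \(W\) Hausdorff. The compactness argument above, applied to the biquotient map \(Y\to W\), shows that \(W\) is locally compact.
\end{proof}

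\begin{remark}
Triquotient maps are effective descent maps by a theorem of Plewe~\cite{Plewe} (see also~\cite{CH}), so they satisfy (B\(^+\)). The contrary is asserted in \cite[Remark~9.12]{MZ}, on the grounds that the map in \cite[Example~9.10]{MZ} is triquotient. That map does not lift the chain formed by \(\{0\}\), \(\{1/n\mid n\ge2\}\) and the complement of their union, so it is not triquotient.
\end{remark}

\section{Smooth manifolds}
\label{sec:mfd}

\subsection{Orientable manifolds}

For a submersion \(f\colon X\to Z\) of finite-dimensional manifolds, let \(V(f)\defeq\ker Df\) be its vertical bundle. Call \(f\) \emph{spin} if the Stiefel--Whitney classes \(w_1\) and~\(w_2\) of \(V(f)\) vanish.

\begin{theorem}
\label{the:spin}
Let \(\Cat\) be the category of orientable finite-dimensional manifolds and all smooth maps. The surjective spin submersions form a subcanonical pretopology on~\(\Cat\). It satisfies Assumption~\textup{\ref{assum:gluing}}, but neither \textup{(L)} nor \textup{(B)}.
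\end{theorem}

\begin{proof}
Vertical bundles are compatible with pull-backs, and \(V(gf)\cong V(f)\oplus f^*V(g)\). So spin submersions are closed under pull-back and composition. The domain of a spin submersion to an orientable manifold is orientable. Hence we have a pretopology, with the same pull-backs as in the category of all manifolds. In that category, the surjective submersions form a subcanonical pretopology satisfying (L) and (B) by \cite[Section~9.3]{MZ}. In particular, our pretopology is subcanonical.

Let \(\HH\) be a groupoid and \(c\) an \(\HH\)-cocycle over~\(Z\) in~\(\Cat\). By Theorems \ref{the:MZ} and~\ref{the:one_groupoid} for all manifolds, \(c\) is realised by a smooth principal bundle \(\pi\colon P\to Z\). The shear map identifies the pull-back of~\(\pi\) along~\(\pi\) with the pull-back of \(\rg\colon\HH^1\to\HH^0\) along \(\s\colon P\to\HH^0\). Restrict the vertical bundles to the diagonal in \(P\times_ZP\). This shows that \(V(\pi)\) is the pull-back of \(V(\rg)\) along \(y\mapsto1_{\s(y)}\). Since \(\rg\) is spin, so is~\(\pi\). Hence \(P\) is orientable and \(\pi\) is a cover. So \(\HH\) admits gluing.

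The projection of the tautological complex line bundle over \(\mathbb{CP}^1\) is a map in~\(\Cat\). It is not spin because \(w_2\neq0\). It becomes a cover after pull-back to the disjoint union of two trivialising open subsets. So (L) fails.

Let \(p\colon X\prto S^1\) be the disjoint union of two open arcs that cover the circle. The pull-back of the M\"obius line bundle along~\(p\) is an action of \(\Cech(p)\) on \(X\times\R\), whose anchor map is a cover. If it were basic in~\(\Cat\), then it would be basic with the same base in the category of all manifolds. That base is the M\"obius band, which is not orientable. So (B) fails.
\end{proof}

\subsection{Fr\'echet and locally convex manifolds}

Let \(E\defeq\R^\N\) with the product topology.

\begin{theorem}
\label{the:frechet}
Let \(\covers\) be a subcanonical pretopology on the category of Fr\'echet manifolds or of locally convex manifolds, such that the map from~\(E\) to a point is a cover. Then both \textup{(L\(^+\))} and \textup{(B\(^+\))} fail, and there are bibundle actors that do not compose. In particular, this is so for the surjective submersions.
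\end{theorem}

The proof combines a smooth retract of varying dimension with the Eilenberg swindle. Such retracts are due to Hofer, Wysocki and Zehnder~\cite{HWZ}, who work in scale calculus. We adapt their example to~\(E\).

Choose smooth functions \(v_n\colon\R\to\R\) for \(n\in\N\) whose supports are compact subsets of \((0,\infty)\) and are locally finite there, with \(\sum v_n^2=1\) on \((0,\infty)\). Define \(\pi_t\colon E\to E\) by
\[
(\pi_te)_n\defeq\sum_m v_n(t)v_m(t)e_m.
\]
For fixed~\(n\), only finitely many of the functions \(v_nv_m\) are non-zero. So \((t,e)\mapsto\pi_te\) is smooth. The operator \(\pi_t\) is zero for \(t\le0\) and a projection of rank one for \(t>0\). Let
\[
\Sigma\defeq\{(t,k)\in\R\times E\mid\pi_tk=k\}.
\]
We call a map into \(\Sigma\) smooth if it is smooth as a map to \(\R\times E\).

\begin{lemma}
\label{lem:not_manifold}
There is no locally convex manifold \(W\) with a smooth bijection \(\iota\colon W\to\Sigma\) through which all smooth maps from Fr\'echet spaces to~\(\Sigma\) factor smoothly.
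\end{lemma}

\begin{proof}
Otherwise, \(\varrho(t,e)\defeq\iota^{-1}(t,\pi_te)\) is a smooth map \(\R\times E\to W\) with \(\varrho\iota=\id\). So \(W\) is connected, and \(T_wW\) is isomorphic to the image of the derivative of \(\iota\varrho\) at~\(\iota(w)\). At \((t,0)\), this derivative is \(\id_\R\oplus\pi_t\). Thus \(W\) has tangent spaces of dimensions \(1\) and~\(2\), which is impossible.
\end{proof}

Let \(F\defeq E^\N\). This Fr\'echet space is isomorphic to~\(E\).

\begin{lemma}
\label{lem:swindle}
The set \(Y\defeq\Sigma\times F\) has a Fr\'echet manifold structure such that a map into~\(Y\) is smooth if and only if it is smooth into \(\R\times E\times F\). There is a diffeomorphism \(\Phi\colon Y\to\R\times F\) that preserves the coordinate~\(t\).
\end{lemma}

\begin{proof}
Write \(\pi_t^\perp\defeq1-\pi_t\). For \((t,k)\in\Sigma\) and \(x_1,x_2,\dotsc\in E\), let
\[
\Phi(t,k;x_1,x_2,\dotsc)\defeq(t;\ k+\pi_t^\perp x_1,\ \pi_tx_1+\pi_t^\perp x_2,\ \pi_tx_2+\pi_t^\perp x_3,\dotsc).
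\]
This is a bijection with inverse
\[
(t;y_1,y_2,\dotsc)\mapsto(t,\pi_ty_1;\ \pi_t^\perp y_1+\pi_ty_2,\ \pi_t^\perp y_2+\pi_ty_3,\dotsc).
\]
Both formulas define smooth maps between \(\R\times E\times F\) and \(\R\times F\). So the global chart~\(\Phi\) has the required property.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{the:frechet}}]
The map from \(F\) to a point is a cover. Its \v Cech groupoid \(F\times F\) acts smoothly on~\(Y\) by \((t,k,x)\cdot(x,x')\defeq(t,k,x')\). If this action were basic, then \(Y\cong W\times F\) over~\(F\) for a manifold~\(W\), by~\ref{F3}. Restricting to the fibre over \(0\in F\) would contradict Lemma~\ref{lem:not_manifold}. So (B\(^+\)) fails.

The projection \(p\colon Y\times F\to Y\) is a cover. Let
\[
f\colon Y\to\R\times F,\qquad (t,k,x)\mapsto(t,x).
\]
The diffeomorphism \((t,k,x,x')\mapsto(\Phi(t,k,x'),x)\) from \(Y\times F\) to \(\R\times F\times F\) turns \(f\circ p\) into a coordinate projection with fibre~\(F\). So \(f\circ p\) is a cover. If \(f\) were a cover, then its pull-back along \(\R\to\R\times F\), \(t\mapsto(t,0)\), would exist. By its universal property, this would be a manifold as in Lemma~\ref{lem:not_manifold}. So (L\(^+\)) fails. The claim about bibundle actors follows from Proposition~\ref{pro:actors}.
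\end{proof}

\end{document}
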